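# Resource Allocation with Global Guarantees in Practical Full-Duplex Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate of a full-duplex OFDM link depends on how the two stations spread their power over $K$ channels and on the frequency to which the self-interference canceller is tuned. The known polynomial-time methods for this problem restrict the power levels and guarantee only a stationary point. We give a *deterministic algorithm that comes within an additive $\epsilon$ of the global maximum sum rate on every instance*. It takes $K^2\log^{3/2}K\cdot\epsilon^{-O(1)}$ steps, or $K\log K\cdot\epsilon^{-O(1)}$ steps for a fixed canceller, independently of the channel gains. We also show that the duality gap of the power allocation problem is *at most four bits over all channels together*. For SNRs in a fixed range it is $O(1/K^2)$ per channel, and this order is tight. Finally, unless P = NP, no algorithm is polynomial in $\log(1/\epsilon)$, even under the restrictions of earlier work.

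## I. Introduction

A full-duplex (FD) radio sends and receives on one channel at the same time. What it gains is limited by the self-interference (SI) left after self-interference cancellation (SIC). In a compact device, SIC works well only near one tunable frequency, so this frequency has to be chosen together with the power levels.

Marašević, Zhou, Krishnaswamy, Zhong, and Zussman [1] modeled this effect for a link between a base station (BS) and a mobile station (MS). They studied the maximum sum of uplink (UL) and downlink (DL) rates over $K$ channels. Their main algorithmic result [1, Lemma VI.6] attains additive error $\epsilon$ under three hypotheses. Two are conditions on the gains and power levels. The third is that a subroutine solves each of $\Theta(K\log K/\epsilon)$ biconvex programs globally, although it is only known to reach a stationary point.

### A. Summary of Contributions

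*Our main result, Theorem V.6, removes all three hypotheses.*

**Single-Channel Results.** As a function of the logarithm of one power level, the rate $\phi$ of a channel satisfies $\phi''\ge-|\phi'|$ for all gains. This inequality takes the place of concavity. It shows that a small violation of the power budgets can be repaired cheaply.

**Multi-Channel Results.** We find a globally $\epsilon$-optimal power allocation in $K\log K\cdot\epsilon^{-O(1)}$ steps, for any SI profile. We also reduce the number of canceller settings to be tried from $O(K\log K/\epsilon)$ to $O(K\sqrt{\log K/\epsilon})$. The error $\epsilon$ refers to the *total* rate, which may be arbitrarily large.

The exponent of $1/\epsilon$ is large, and we have not optimized it or the constants. However, the dual stage of the algorithm takes only $O(K\log K)$ steps, and for SNRs in a fixed range it already has total error $O(1/K)$ (Corollary V.4).

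**Hardness Results.** The third hypothesis of [1] asks for the solution of an NP-hard problem, even when the other two hold on the whole feasible set (Theorem V.9).

### B. Organization of the Paper

Section II discusses earlier work and Section III fixes the model. Section IV treats one channel, and Section V treats the OFDM link. Section VI concludes. Three proofs are deferred to the appendix.

## II. Related Work

The closest work is [1] and its sequel [2], which treats the whole rate region. For general power allocations, [2] also obtains a stationary point under restrictions. Global methods for related FD problems, such as [3], have no polynomial running time bound.

With the canceller fixed, our problem is two-user spectrum management. Hayashi and Luo [4] proved it NP-hard using strong interference. Our reduction shares their idea of making the transmitters partition the channels. It must also respect the upper bounds on SI in [1] and allow for a movable canceller. Approximation schemes and exact solutions are known for special cases of the *continuous*-spectrum problem [5], [6], in which the band can be divided arbitrarily.

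For $K$ discrete channels, Luo and Zhang [5] bounded the duality gap per channel by $O(1/\sqrt K)$. The Shapley–Folkman approach [7], [8], as refined by Bi and Tang [9], gives order $1/K$ times a logarithm of the power-to-noise ratio. These results allow more than two users. For two users, we remove the dependence on the gains and obtain the sharp order $1/K^2$ for SNRs in a fixed range. Quadratic decay was known when the blocks are coupled by a smooth cost instead of hard budgets [10], [11]. Dey and Xu [12] study asymptotically tight duals for smooth blocks.

We borrow sparse rounding from [7]–[9], and the entropy estimate in Theorem V.3 from [9]. Separating large items from small ones, and keeping a few candidates of each size, goes back to knapsack approximation [13], [14].

## III. Model

### A. Remaining SI and Sum Rate

Let $K\ge2$. The MS and the BS spend fractions $x_k$ and $y_k$ of their power budgets on channel $k$. Write $z_k=(x_k,y_k)\ge0$ and $Z=(Z_1,Z_2)=\sum_kz_k$. An allocation $\mathbf z=(z_k)$ is *feasible* if $Z\le\mathbf 1=(1,1)$. Its sum rate, in nats, is $r(\mathbf z)=\sum_kr_k(z_k)$, where

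$$r_k(x,y)=\ln\Big(1+\frac{a_kx}{1+\beta_ky}\Big)+\ln\Big(1+\frac{b_ky}{1+\mu_kx}\Big).\tag{1}$$

Here $a_k,b_k\ge0$ are the UL and DL SNRs at full power, and $\beta_k,\mu_k\ge0$ are the SI-to-noise ratios at full power. We maximize $r$ in two settings:

- In the *fixed-profile problem*, all coefficients are given and arbitrary.
- In the *tunable problem*, $\mu_k=g(k-c)^2$, where $g\ge0$ is given and the maximum SIC frequency $c\in\mathbb R$ is a variable.

The optimum is denoted by $r^*$. A feasible solution is *$\epsilon$-optimal* if its rate is at least $r^*-\epsilon$.

The problem of [1] is the tunable problem with $\beta_k\equiv\beta$. Conditions VI.2 and VI.5 of [1] require

$$\max\{g,\mu_k\}(1+\beta y_k)\le a_k,\qquad \beta(1+\mu_kx_k)\le b_k,\tag{2}$$

and switch off a transmitter where this cannot be met. Our algorithms do not assume (2).

A *step* is an arithmetic operation, a comparison, a logarithm, or finding the real roots of a polynomial of bounded degree. Proposition V.8 and Theorem V.9 count bit operations instead.

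### B. Prices

For prices $p=(p_1,p_2)>0$, define

$$v_k(p)=\max_{z\ge0}\,(r_k(z)-p\cdot z),\qquad G(p)=p_1+p_2+\sum_kv_k(p).$$

The maximum exists because $r_k$ grows at most logarithmically. The *reduced cost* of $z$ on channel $k$ is

$$d_k(z)=v_k(p)-r_k(z)+p\cdot z\ \ge0,$$

and we write $D(\mathbf z)=\sum_kd_k(z_k)$.

We place unused power on a dummy channel $0$ with zero gains. Every feasible allocation then has $Z=\mathbf 1$, and

$$r(\mathbf z)=G(p)-D(\mathbf z).\tag{3}$$

Thus $G(p)\ge r^*$. The *duality gap* is $\inf_pG(p)-r^*$.

## IV. Single Channel FD

This section collects the properties of (1) that we need. Each statement about $x$ also holds for $y$, by symmetry.

**Lemma IV.1.** *(i) For $0<\theta\le1$, replacing $z$ by $\theta z$ lowers each term of (1) by at most $\ln(1/\theta)$.*

*(ii) The function $\phi(\xi)=r_k(e^\xi x,y)$ satisfies $|\phi'|\le1$ and $\phi''\ge-|\phi'|$. Consequently, with $s=\phi'(0)$,*

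$$\phi(\xi)\ge\phi(0)+s\xi-|s|\xi^2\qquad(|\xi|\le1).\tag{4}$$

*Proof.* Each fraction in (1) is multiplied by at least $\theta$, which gives (i).

For (ii), put $X=e^\xi x$ and

$$A=\frac{a_kX}{1+\beta_ky+a_kX},\quad B=\frac{\mu_kX}{1+b_ky+\mu_kX},\quad C=\frac{\mu_kX}{1+\mu_kX}.$$

Both $A$ and $u=C-B$ lie in $[0,1]$, and $\phi'=A-u$. Each of $A,B,C$ satisfies $U'=U-U^2$. Since $C^2-B^2\ge u^2$,

$$\phi''=\phi'-A^2+C^2-B^2\ge\phi'-(A^2-u^2)=\phi'\,(1-A-u)\ge-|\phi'|.$$

For $\xi\ge0$, comparison with the equation $f'=-|f|$ gives $\phi'(\xi)\ge se^{-\xi}$ if $s\ge0$, and $\phi'(\xi)\ge se^{\xi}$ if $s<0$. In both cases $\phi'(\xi)\ge s-|s|(e^\xi-1)$. Integrate and use $e^\xi-1-\xi\le\xi^2$. For negative $\xi$, apply the same argument to $\phi(-\xi)$. ∎

The next lemma says that a point of low reduced cost uses little power and stays cheap when rescaled.

**Lemma IV.2.** *For all $p>0$ and $z=(x,y)\ge0$:*

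*(i) $p_1x\le2d_k(z)+2$.*

*(ii) If $0<\alpha\le1$ and $|\xi|\le\alpha/2$, then*

$$d_k(e^\xi x,y)\le(1+3\alpha)\,d_k(z)+8p_1x\,\xi^2/\alpha.$$

*Proof.* Since $|\phi'|\le1$, we have $0\le d_k(x/2,y)\le d_k(z)+\ln2-p_1x/2$. This gives (i).

Put $\sigma=p_1x$ and $\kappa=\phi'(0)-\sigma$. By (4) and $e^t-1\le t+t^2$,

$$0\le d_k(e^tx,y)\le d_k(z)-\kappa t+(|\kappa|+2\sigma)t^2\qquad(|t|\le1).\tag{5}$$

Let $\tau=|\xi|/\alpha\le1/2$. Taking $t=\pm\tau$ with the sign of $\kappa$ gives $|\kappa|\tau/2\le d_k(z)+2\sigma\tau^2$, that is,

$$|\kappa\xi|\le2\alpha\,d_k(z)+4\sigma\xi^2/\alpha.$$

At $t=\xi$, the right side of (5) is at most $d_k(z)+\frac32|\kappa\xi|+2\sigma\xi^2$. This gives (ii). ∎

**Lemma IV.3.** *For any $q\in\mathbb R^2$, the function $r_k(z)-q\cdot z$ can be maximized over a compact rectangle in $\mathbb R_{\ge0}^2$ in $O(1)$ steps.*

*Proof.* A maximizer is a vertex, or a critical point of the restriction to an open edge or to the interior. After clearing the positive denominators, each critical set is described by $O(1)$ polynomials of degree at most three in at most two variables. Its connected components are connected by piecewise smooth paths, so the objective is constant on each of them. Cylindrical algebraic decomposition finds a point in every component of a semialgebraic set, in a number of steps depending only on the number of polynomials, their degrees, and the dimension [15]. Compare these points and the vertices. ∎

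## V. OFDM Bidirectional Links

We first bound the duality gap and discretize $c$. We then close the remaining gap algorithmically, and finally show that exact optimization is hard.

### A. Analysis of Sum Rate

#### 1) Dependence on Channel Power Levels

Fix the SI profile. To *normalize* an allocation with $Z>0$, divide every $x_k$ by $Z_1$ and every $y_k$ by $Z_2$. The result is feasible.

**Lemma V.1.** *Let $0<\alpha\le1$ and $|Z_i-1|\le\alpha/4$ for $i=1,2$. The normalization $\hat{\mathbf z}$ of $\mathbf z$ satisfies*

$$D(\hat{\mathbf z})\le(1+15\alpha)D(\mathbf z)+\frac{32}{\alpha}\sum_{i=1}^2p_i(Z_i-1)^2.$$

*Proof.* The numbers $\xi_i=-\ln Z_i$ satisfy $|\xi_i|\le\alpha/2$ and $Z_i\xi_i^2\le(Z_i-1)^2$. Sum Lemma IV.2(ii) over the channels, first for $x$ and then for $y$. Finally use $(1+3\alpha)^2\le1+15\alpha$ and $8(1+3\alpha)\le32$. ∎

A *mixture* assigns to each channel a probability distribution on finitely many points, called atoms. The following lemma combines standard cutting-plane and Shapley–Folkman arguments. Its proof is in the appendix.

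**Lemma V.2.** *Let $f_1,\dots,f_J$ be continuous functions on compact rectangles $Q_1,\dots,Q_J\subset\mathbb R^2$, such that $f_j(z)-q\cdot z$ can be maximized in $O(1)$ steps for every $q$. Let $t\in\mathbb R^2$, let $0<\eta\le1$, let $\Pi$ be a compact rectangle of positive area, and put*

$$F(q)=q\cdot t+\sum_j\max_{z\in Q_j}\,(f_j(z)-q\cdot z).$$

*Let $M\ge2$ bound $J$, $1/\eta$, and the absolute values of all coordinates in $t,\Pi,Q_j$. In $O(J\log M+\log^{O(1)}M)$ steps one can find $q^\circ\in\Pi$ and a mixture on the $Q_j$ with at most $J+2$ atoms in total, such that*

$$\bar f+q\cdot(t-\bar Z)\ge F(q^\circ)-\eta\qquad\text{for all }q\in\Pi.\tag{6}$$

*Here $\bar f$ and $\bar Z$ are the means of $\sum_jf_j(z_j)$ and $\sum_jz_j$.*

In particular, at most two indices have more than one atom.

**Theorem V.3.** *Let $0<\eta\le1$. In $O(K\log(K/\eta)+\log^{O(1)}(K/\eta))$ steps one can find $p\in[\eta/3,2K]^2$ and a feasible $\mathbf z$ with*

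$$G(p)-r(\mathbf z)\le\min\Big\{4\ln2+\eta,\ \ 16\eta+2^{11}\Big(\frac1{p_1}+\frac1{p_2}\Big)\Big\}.$$

*In particular, the duality gap never exceeds four bits.*

*Proof.* Apply Lemma V.2 with $f_k=r_k$, $Q_k=[0,6/\eta]^2$, $t=\mathbf 1$, $\Pi=[\eta/3,2K]^2$, and accuracy $\eta/3$. By Lemma IV.2(i), the maximizers defining $v_k(q)$ lie in $Q_k$ for $q\in\Pi$. Hence $F=G$ on $\Pi$. Set $p=q^\circ$.

Let $\omega=\max\{0,\bar Z_1-1,\bar Z_2-1\}$. In (6), take $q_i=2K$ if $\bar Z_i>1$ and $q_i=\eta/3$ otherwise. This shows that the mean rate is at least $G(p)-\eta+2K\omega$.

Divide all atoms by $1+\omega$. By Lemma IV.1(i), the mean rate drops by at most $2K\omega$. Put the unused mean power on the dummy channel. The mixture now has mean total $\mathbf 1$ and mean rate at least $G(p)-\eta$, so its mean reduced cost is at most $\eta$. We round it in two ways and keep the better result.

*First rounding.* Suppose a channel has atoms $z^1,\dots,z^\ell$ with weights $\theta_1,\dots,\theta_\ell$. Each $\theta_jz^j$ is at most the mean power of that channel, and

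$$\max_jr_k(\theta_jz^j)\ge\sum_j\theta_j\big(r_k(z^j)+2\ln\theta_j\big)\ge\sum_j\theta_jr_k(z^j)-2\ln\ell.$$

Use the best $\theta_jz^j$ on each channel. Since $\ln\ell\le(\ell-1)\ln2$, and the numbers $\ell-1$ sum to at most two, the loss is at most $4\ln2$.

*Second rounding.* We may assume $p_1,p_2\ge32$, since otherwise the first bound is the smaller one. On each channel, keep the atom of least reduced cost. Then $D\le\eta$. By Lemma IV.2(i), both that atom and the channel's mean lie in $[0,4/p_1]\times[0,4/p_2]$. They differ on at most two channels, so $|Z_i-1|\le8/p_i\le1/4$. Now apply Lemma V.1 with $\alpha=1$, and (3). ∎

Under equal power allocation, the SNRs are $a_k/K$ and $b_k/K$. Keeping them in a fixed range forces both prices to be large.

**Corollary V.4.** *Suppose $a_k/K,\,b_k/K\in[\gamma_0,\gamma_1]$ for all $k$, where $\gamma_0>0$. For any SI profile, $O(K\log K)$ steps suffice to find $p$ and a feasible $\mathbf z$ with*

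$$G(p)-r(\mathbf z)=O\Big(\frac{(1+\gamma_1)^2}{\gamma_0K}\Big).$$

*There are instances with $\gamma_0=\gamma_1=1$ and duality gap $\Omega(1/K)$.*

*Proof.* Use Theorem V.3 with $\eta=1/K$. Dropping the SI and applying Jensen's inequality gives

$$G(p)\le r^*+4\le2K\ln(1+\gamma_1)+4.$$

Testing $z=(1/p_1,0)$ and $z=(0,1/p_2)$ gives $v_k(p)\ge\ln(\gamma_0K/p_i)-1$ for $i=1,2$. Hence $1/p_i\le e^3(1+\gamma_1)^2/(\gamma_0K)$, which proves the upper bound.

For the lower bound, take $K$ odd, $a_k=b_k=K$, and $\beta_k,\mu_k\ge K^4$. Averaging over the points $(2/K,0)$ and $(0,2/K)$ shows that $G(p)\ge K\ln3$ for all $p$. On the other hand, $r_k(x,y)\le\ln(1+K\max\{x,y\})+K^{-3}$. If $j$ channels have $x_k\ge y_k$, then

$$r(\mathbf z)\le\psi(j)+\psi(K-j)+K^{-2},\qquad\psi(t)=t\ln(1+K/t),\quad\psi(0)=0.$$

We have $\psi''\le-1/(4K)$ on $(0,K]$ and $|j-K/2|\ge1/2$. Therefore $r^*\le K\ln3-1/(16K)+K^{-2}$. ∎

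#### 2) Dependence on Maximum SIC Frequency

Without (2), the derivative of $r$ in $c$ has no bound independent of the gains. We use stationarity at the best $c$ instead, together with a grid that is finer near the integers. Let $H=7+\lceil\log_2K\rceil$, $\Delta=\epsilon/(4H)$, and

$$\mathcal G_\epsilon=\{\,j\pm i^2\Delta:\ j\in\{1,\dots,K\},\ i\in\mathbb Z_{\ge0},\ i^2\Delta\le1/2\,\}.$$

For $\epsilon\le1$, this set has $O(K\sqrt{\log K/\epsilon})$ points.

**Lemma V.5.** *For every fixed allocation, some $c\in\mathcal G_\epsilon$ gives a rate within $\epsilon$ of the maximum over $c\in\mathbb R$.*

*Proof.* Only the DL rate depends on $c$. It equals $\sum_k\psi_k((k-c)^2)$, where

$$\psi_k(t)=\ln\Big(1+\frac{b_ky_k}{1+gx_kt}\Big)$$

is convex and satisfies $0\le-\psi_k'(t)\le1/t$. Projecting $c$ onto $[1,K]$ cannot lower the rate, so there is a global maximizer $c^*\in[1,K]$.

Put $w_k=-\psi_k'((k-c^*)^2)$. Stationarity gives $\sum_kw_k(k-c^*)=0$. By convexity,

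$$r(c^*)-r(c)\le\sum_kw_k\big[(k-c)^2-(k-c^*)^2\big]=(c-c^*)^2\sum_kw_k.\tag{7}$$

Let $j$ be an integer nearest to $c^*$, and let $u=|c^*-j|$. If $u=0$, then $c^*\in\mathcal G_\epsilon$. Otherwise,

$$\sum_{k\ne j}w_k\le2\sum_{i\ge1}(i-\tfrac12)^{-2}=\pi^2\le5/u.$$

In the stationarity equation, the $j$th term is offset by terms on the other side of $c^*$. Thus

$$w_ju\le\sum_{i=1}^K(i-\tfrac12)^{-1}\le2+\ln K.$$

It follows that $\sum_kw_k\le H/u$. Choose $i$ with $i^2\Delta\le u<(i+1)^2\Delta$. The corresponding grid point on the side of $c^*$ satisfies $|c-c^*|=u-i^2\Delta\le2\sqrt{u\Delta}$. By (7), the loss is at most $4H\Delta=\epsilon$. ∎

*Remark.* The middle of the band need not be optimal even under the high-SINR approximation, contrary to [1, Lemma VI.9]. Under that approximation, $c$ and the $x_k$ maximize $\prod_kx_k/(1+g(k-c)^2x_k)$. Take $K=2$ and $g=100$. For $c=3/2$ the product is below $1/625$, whereas $c=1$ and $x_1=x_2=1/2$ give $1/204$.

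### B. Parameter Selection Algorithms

#### 1) Sum Rate

**Theorem V.6.** *For all nonnegative coefficients and every $0<\epsilon\le1/2$, an $\epsilon$-optimal solution can be found deterministically in*

- *$K\log K\cdot\epsilon^{-O(1)}$ steps for the fixed-profile problem;*
- *$K^2\log^{3/2}K\cdot\epsilon^{-O(1)}$ steps for the tunable problem.*

*The implied constants are absolute.*

The idea is to search over a set of channels whose size depends only on $\epsilon$, and to convexify all the others.

Fix the profile, and take $p$ from Theorem V.3 with $\eta=1$. By (3), an optimal allocation $\mathbf z^*$ has

$$D^*:=D(\mathbf z^*)\le4\ln2+1<3.8.$$

Set

$$\delta=\frac{\epsilon}{1800},\qquad n=\Big\lceil\frac5\delta\Big\rceil,\qquad\rho_i=\frac{\delta}{\sqrt{1+p_i}},\qquad\|(x,y)\|=\max\Big\{\frac{|x|}{\rho_1},\frac{|y|}{\rho_2}\Big\},$$

and let $B_t=\{z\ge0:\|z\|\le t\}$.

Cut $B_n$ into $n^6$ closed *cells*, each a translate of $Q_0=B_{1/n^2}$. Write $d_k(Q)=\min_{z\in Q}d_k(z)$. For each cell $Q$, list the $n^6+n^2$ channels with the smallest values of $d_k(Q)-d_k(Q_0)$, or all channels if there are fewer. The dummy channel is treated like any other. The *core* $\mathcal C$ is the union of these lists, and its size $L$ is at most $2n^{12}$.

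**Lemma V.7.** *There is an allocation $\mathbf z'$ with $D(\mathbf z')\le D^*$ and $\|Z'-\mathbf 1\|\le2$, such that $z'_k\in B_n$ for $k\in\mathcal C$ and $z_k'\in B_1$ for $k\notin\mathcal C$.*

*Proof.* Lemma IV.2(i) and feasibility give $(1+p_1)x_k^*\le11$ and $(1+p_2)y_k^*\le11$. Therefore

$$\sum_k\|z_k^*\|^2\le\frac{11}{\delta^2}\sum_k(x_k^*+y_k^*)\le n^2.$$

So every $z_k^*$ lies in $B_n$, at most $n^2$ lie outside $B_1$, and at most $n^6$ lie outside $Q_0$.

Consider $k\notin\mathcal C$ with $z_k^*\notin B_1$, and let $Q$ be a cell containing $z_k^*$. The list of $Q$ has at least $n^2$ channels $j$ with $z_j^*\in Q_0$. We can therefore give all such $k$ distinct partners $j$ of this kind.

Move $j$ to its cheapest point in $Q$, and move $k$ to its cheapest point in $Q_0$. Since $j$ is on the list and $k$ is not,

$$d_j(Q)+d_k(Q_0)\le d_k(Q)+d_j(Q_0)\le d_k(z_k^*)+d_j(z_j^*).$$

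Each exchange changes the total power by at most $2/n^2$ in norm, and there are at most $n^2$ exchanges. ∎

**Algorithm 1: GlobalRate($\epsilon$)**

1. Compute $p$ and $\mathcal C$.
2. Cut $B_n$ into $(Ln)^2$ translates of $B_{1/L}$, and label each by its lower left corner. Consider assignments of one such rectangle $R_k$ to each $k\in\mathcal C$. For every possible sum $w$ of labels, find by dynamic programming an assignment minimizing $\sum_{k\in\mathcal C}d_k(R_k)$. Record the minimizing points.
3. For each $w$:
   - Apply Lemma V.2 to the functions $-d_k$ on $B_1$, for $k\notin\mathcal C$, and one auxiliary zero function on $\{u\in\mathbb R^2:\|u\|\le3\}$. Use $t=\mathbf 1-w$, $\Pi=\{q:|q_i|\le4/\rho_i\}$, and accuracy $\delta$.
   - Give each $k\notin\mathcal C$ its cheapest atom, and each $k\in\mathcal C$ its recorded point.
   - If $Z>0$, normalize this allocation.
4. Return the normalized allocation of largest rate.

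*Proof of Theorem V.6.* Every candidate in Step 4 is feasible, so it suffices to exhibit a good one. Take $\mathbf z'$ from Lemma V.7. Split its reduced cost as $D_{\rm in}+D_{\rm out}$ according to membership in $\mathcal C$. Let $w$ be the sum of the labels of rectangles containing its core points.

The points recorded for $w$ cost at most $D_{\rm in}$, and their sum is within distance $1$ of $w$. Also,

$$\Big\|\sum_{k\notin\mathcal C}z_k'-t\Big\|\le3.$$

The auxiliary variable can absorb this difference, so $F(q)\ge-D_{\rm out}$ for every $q$. Let $\bar D\ge0$ be the mean reduced cost of the mixture found for $w$. Minimizing (6) over $q\in\Pi$ gives

$$\bar D+4\|t-\bar Z\|\le D_{\rm out}+\delta\le4.$$

The allocation $\mathbf z$ assembled in Step 3 therefore satisfies

$$D(\mathbf z)\le D^*+\delta,\qquad\|Z-\mathbf 1\|\le1+1+3+2=7.$$

The four terms come from the labels, from $\|t-\bar Z\|$, from dropping the auxiliary variable, and from rounding at most two channels within $B_1$.

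Thus $|Z_i-1|\le7\delta$ and $p_i(Z_i-1)^2\le49\delta^2$. Lemma V.1 with $\alpha=28\delta$ gives

$$D(\hat{\mathbf z})\le(1+420\delta)(D^*+\delta)+112\delta\le D^*+1793\delta\le D^*+\epsilon.$$

By (3), $\hat{\mathbf z}$ is $\epsilon$-optimal.

It remains to count steps. By Theorem V.3 and Lemma IV.3, Step 1 takes $O(n^6K\log K)$ steps. The dynamic program has $L$ stages, at most $(L^2n)^2$ states per stage, and $(Ln)^2$ transitions per state, so it takes $\epsilon^{-O(1)}$ steps. Step 3 makes $\epsilon^{-O(1)}$ calls to Lemma V.2. Each call has $M=(K/\epsilon)^{O(1)}$, because $p_i\le2K$. This proves the first bound.

For the tunable problem, run GlobalRate($\epsilon/2$) for every $c\in\mathcal G_{\epsilon/2}$ and keep the best result. Lemma V.5, applied to an optimal allocation, completes the proof. ∎

#### 2) Rate Region

The UL rate does not depend on $c$, so Lemma V.5 also applies to the rate region studied in [2]. Combining it with conventional rounding gives the following result, with a running time of higher degree in $K$. The proof is in the appendix.

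**Proposition V.8.** *For rational data, a number of bit operations polynomial in the input length and $1/\epsilon$ suffices to list feasible solutions with the following property. For every achievable pair of UL and DL rates, some listed solution falls short of each by at most $\epsilon$.*

### C. Hardness

Proposition V.8 shows that polynomial dependence on $1/\epsilon$ is also attainable in bit operations. Polynomial dependence on $\log(1/\epsilon)$ is not.

**Theorem V.9.** *Unless P = NP, no algorithm finds an $\epsilon$-optimal solution of the tunable problem in time polynomial in the input length and $\log(1/\epsilon)$. This holds even if $\beta_k\equiv\beta$ and (2) is satisfied strictly for every $c\in[1,K]$ and every feasible allocation. It also holds for these instances with $c$ fixed at $1$.*

In the reduction, given in the appendix, one channel attracts the canceller and is the only one worth using in FD. Its gain is largest when the two stations spend equal power on it. This is possible only if the remaining channels can be split evenly.

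## VI. Conclusion and Future Work

The joint power and frequency selection problem of [1] can be solved to any additive accuracy, on every instance, in time nearly quadratic in $K$ and polynomial in $1/\epsilon$. Solving it exactly is NP-hard even in the biconcave regime.

Several questions remain. A small exponent of $1/\epsilon$ would be needed to make Algorithm 1 practical. Sharing work between values of $c$ might make the tunable problem subquadratic in $K$. Finally, Lemma IV.1(ii) uses two links of equal weight, and we do not know whether the $O(1/K^2)$ gap per channel persists with weights or more users.

## Appendix

*Proof of Lemma V.2.* Each choice of points $z_j\in Q_j$ defines an affine function

$$\ell(q)=\sum_jf_j(z_j)+q\cdot\Big(t-\sum_jz_j\Big)\le F(q),$$

which varies by at most $R=8M^3$ on $\Pi$. A choice attaining equality at a given $q$ takes $O(J)$ steps to find.

Start with $P_1=\Pi$. Let $q^s$ be the centroid of $P_s$, choose $\ell_s$ with $\ell_s(q^s)=F(q^s)$, and put

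$$P_{s+1}=\{q\in P_s:\ell_s(q)<\ell_s(q^s)\}.$$

A line through the centroid of a planar convex body leaves at most $5/9$ of the area on either side [16]. So after $T=O(\log M)$ rounds, $P_{T+1}$ is empty or has less than $(\eta/R)^2$ times the area of $\Pi$. Let $q^\circ$ minimize $F$ among the $q^s$.

Suppose that $\max_s\ell_s(q)<F(q^\circ)-\eta$ for some $q\in\Pi$. Then throughout $q+(\eta/R)(\Pi-q)$ we have $\ell_s<F(q^\circ)\le\ell_s(q^s)$ for all $s$. This set would lie in $P_{T+1}$, which is too small to contain it.

By the minimax theorem, some convex combination of the $\ell_s$ is therefore at least $F(q^\circ)-\eta$ on all of $\Pi$. It is enough to impose this at the four corners, so the weights can be found in $T^{O(1)}$ steps by enumerating the bases of a linear program. They define a mixture that satisfies (6) and has at most $JT$ atoms.

While more than $J+2$ atoms remain, regard one atom of each index as its base, and select three atoms that are not bases. Transfers of weight between these atoms and their bases form a three-dimensional space, so some nonzero transfer preserves $\bar Z$. Choose its sign so that $\bar f$ does not decrease, and follow it until a weight vanishes. Each such removal takes $O(1)$ steps and preserves (6). ∎

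*Proof of Proposition V.8.* We may assume that $1/\epsilon$ is an integer. By Lemma V.5, it suffices to attain error $\epsilon/2$ for each $c\in\mathcal G_{\epsilon/2}$.

Put $\delta=\epsilon/(8K)$ and $\Gamma=\max_k\max\{1,a_k,b_k\}$. Allow the power levels $0$ and $(1+\delta)^{-i}$ for $0\le i\le I$, where $I$ is least with $(1+\delta)^{-I}\le\delta/\Gamma$. Round a target allocation down to these levels. Interference does not increase. Each signal either shrinks by a factor of at most $1+\delta$ or had SNR at most $\delta$. Hence each direction loses at most $K\delta$.

Attach four integers to each pair of levels on a channel. Two are the powers in units of $\delta/K$, rounded down. The other two are the rates in units of $\delta$, computed with error at most one unit. The sums of these vectors take polynomially many values, and dynamic programming retains one allocation for each attainable sum.

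The allocation retained for the rounded target has total powers at most $1+\delta$, and its rates are within $2K\delta$ of those of the rounded target. Divide all retained allocations by $1+\delta$ and list the feasible ones. By Lemma IV.1(i), the total loss in each direction is at most $4K\delta=\epsilon/2$. ∎

*Proof of Theorem V.9.* We reduce from the NP-complete problem Partition. Given positive integers $n_2,\dots,n_K$ with sum $S$, it asks whether $\sum_k\pm n_k=0$ for some signs. We may assume $n_k\le S/2$.

Put $w_1=1$ and $w_k=n_k/S$ for $k\ge2$, so that $\sum_kw_k=2$. Let $T=C_0KS$, where $C_0$ is a sufficiently large absolute integer. All implied constants below are independent of $C_0$. Define

$$a_k=b_k=\frac1{T^4-w_k},\qquad\beta=T^{-4},\qquad g=T^{-6},\qquad\epsilon=\frac{T^{-12}}{16S^2}.$$

These numbers have polynomial length. For $c\in[1,K]$ and feasible powers,

$$\max\{g,\mu_k\}(1+\beta y_k)\le2K^2T^{-6}<a_k,$$

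$$\beta\mu_kx_k\le K^2T^{-10}<w_kT^{-8}\le b_k-\beta.$$

So (2) holds strictly.

**Expansion of the rate.** Write $t_k=x_k+y_k$. Multiplying out (1) gives $r_k=\ln(1+a_kt_k)+\ln(1+E_k)$, where

$$E_k=\frac{a_kx_ky_k\,[\,a_k-\beta-\mu_k(1+\beta t_k)\,]}{(1+a_kt_k)(1+\beta y_k)(1+\mu_kx_k)}.$$

Substituting the parameters,

$$T^{12}E_k=x_ky_k\Big[(1+O(T^{-4}))\,w_k-(1+O(T^{-4}))\,T^2(k-c)^2\Big].\tag{8}$$

Also, $1+a_kt_k=T^4a_k\,\big(1+T^{-4}(t_k-w_k)\big)$. Put $\hat r=\sum_k\ln(T^4a_k)$ and $\Phi=T^{12}(r-\hat r)$. We have $\sum_k(t_k-w_k)\le0$, and $\ln(1+u)\le u-u^2/3$ for $|u|\le1/2$. Together with $\ln(1+E_k)\le E_k$ and $\sum_kx_ky_k\le1$, this yields

$$\Phi\le\sum_kw_kx_ky_k-\frac{T^4}3\sum_k(t_k-w_k)^2-\frac{T^2}2\sum_k(k-c)^2x_ky_k+O(T^{-4}).\tag{9}$$

**A partition gives a high rate.** Suppose a partition exists. Set $c=1$ and $x_1=y_1=1/2$. Give each other channel the power $w_k$, from the MS or the BS according to its sign. This allocation is feasible, and (8) gives $\Phi=1/4+O(T^{-4})$. Every $\epsilon$-optimal solution then satisfies

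$$\Phi\ge\frac14-\frac1{8S^2}.\tag{10}$$

**A high rate gives a partition.** Take a solution satisfying (10). We may project $c$ onto $[1,K]$, since this does not lower the rate. Let $j$ be an integer nearest to $c$. As $\Phi\ge0$, inequality (9) implies

$$t_k=w_k+O(T^{-2})\ \text{ for all }k,\qquad\sum_{k\ne j}x_ky_k=O(T^{-2}).$$

Using (9) and (10) once more,

$$w_jx_jy_j\ge\frac14-\frac1{8S^2}-O(T^{-2}).$$

If $j\ne1$, the left side is at most $w_jt_j^2/4\le1/32+O(T^{-2})$, a contradiction. Hence $j=1$, and

$$(x_1-y_1)^2=t_1^2-4x_1y_1\le\frac1{2S^2}+O(T^{-2}).$$

For $k\ge2$ we have $\min\{x_k,y_k\}=O(1/T)$. Thus $x_k-y_k=s_kw_k+O(1/T)$, where $s_k=1$ if $x_k\ge y_k$ and $s_k=-1$ otherwise.

Each station spends at most $1$, and together they spend at least $2-O(KT^{-2})$. So $\sum_k(x_k-y_k)=O(KT^{-2})$. Therefore

$$\Big|\sum_{k\ge2}s_kw_k\Big|\le\frac1{\sqrt2\,S}+O(K/T)<\frac1S.$$

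The sum is an integer multiple of $1/S$, so it is zero.

Consequently, a partition exists if and only if the signs $s_k$ of an $\epsilon$-optimal solution form one. The same argument applies when $c$ is fixed at $1$. ∎
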